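\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\CSP}{CSP}

\newcommand{\from}{\colon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\seq}{\N^{<\N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\cat}{{}^\frown}
\renewcommand{\subset}{\subseteq}
\newcommand{\define}[1]{\textbf{#1}}

\title{Bounded width and Borel constraint satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study constraint satisfaction problems of bounded width in the Borel
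setting, using the games on hyperfinite actions due to Conley, Jackson,
Marks, Seward, and Tucker-Drob. We give a three-element template of bounded
width for which having a Borel solution is $\bSigma^1_2$-complete, already
for acyclic hyperfinite instances of bounded degree. This gives a negative
answer to Thornton's question of whether all templates of bounded width are
effectivizable. So bounded width is not the dividing line between easy and
hard Borel constraint satisfaction problems.

We also find a descriptive property that does correspond to bounded width. A
template has bounded width exactly when every Borel instance that can be
solved with the help of a generic parameter has a Borel solution. The
equivalence persists if we consider only hyperfinite instances of bounded
degree.

We finish with the question of whether some other line divides the
$\bPi^1_1$ problems from the $\bSigma^1_2$-complete ones.
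\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the part played by bounded width in the Borel theory of
constraint satisfaction. Recall that a \define{template} $\cD$ is a finite
set $D$ equipped with finitely many relations. We always assume that these
include the singletons $\{a\}$ for $a \in D$. A \define{Borel instance} $\cX$
of $\cD$ consists of a standard Borel space $X$ of variables and, for each
$k$-ary relation $R$ of $\cD$, a Borel set $R^\cX \subset X^k$ of
constraints. A \define{solution} is a function $X \to D$ that sends each
constraint in $R^\cX$ to a tuple in $R$. We write $\CSP_B(\cD)$ for the set
of codes of Borel instances that have a Borel solution. It is always a
$\bSigma^1_2$ set. A template has \define{bounded width} if local consistency
checking decides which of its finite instances are solvable. The basic
examples are $2$-coloring, $2$-SAT, and Horn-SAT.

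Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} proved that Borel
$3$-colorability is $\bSigma^1_2$-complete, whereas Borel $2$-colorability is
$\bPi^1_1$ by \cite{CMSV}. Thornton \cite{Th} began the classification of all
templates. He proved that $\CSP_B(\cD)$ is $\bSigma^1_2$-complete when $\cD$
has no Taylor polymorphism. He also showed that several classes of templates
of bounded width are \define{effectivizable}: each $\Delta^1_1$ instance with
a Borel solution has a $\Delta^1_1$ solution. The relativized form of this
property makes $\CSP_B(\cD)$ a $\bPi^1_1$ set. Greb\'ik and Vidny\'anszky
\cite{GV} then proved that linear equations over a finite field give a
$\bSigma^1_2$-complete problem. Every template without bounded width can
simulate linear equations, so bounded width is the case that remains.
Thornton asked whether every template of bounded width is effectivizable,
which would give a dichotomy with bounded width as its dividing line. As far
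as we know this has remained open. We show that the answer is no.

Our instances are built on the following actions. Conley, Jackson, Marks,
Seward, and Tucker-Drob \cite{CJMST} introduced them in order to carry the
determinacy method of Marks \cite{M} into the hyperfinite setting.

\begin{defn}[\cite{CJMST}]\label{H_defn}
Let a countable group $\Gamma$ act on $\Gamma^\Gamma$ by $(\gamma \cdot
x)(\delta) = \gamma x(\gamma^{-1}\delta)$. Then $H(\Gamma^\Gamma)$ is the set
of permutations of $\Gamma$ that have a single orbit and have trivial
stabilizer under this action.
\end{defn}

A point of $H(\Gamma^\Gamma)$ lists its own $\Gamma$-orbit, so the action of
$\Gamma$ on $H(\Gamma^\Gamma)$ is hyperfinite
\cite[Proposition 1.2]{CJMST}. In the games of \cite{CJMST}, two players
build such a permutation by finite extensions, each working in their own part
of a free product. Gluing together copies of a winning strategy gives the
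following.

\begin{lemma}[{\cite[Lemma 2.3]{CJMST}}]\label{game_lemma}
Let $\Gamma$ be the free product of countable groups $\Gamma_i$ for $i \in
I$, where $2 \leq |I| \leq \aleph_0$. If $(A_i)_{i \in I}$ is a Borel
partition of $H(\Gamma^\Gamma)$, then for some $j \in I$ there is a Borel
$\Gamma_j$-equivariant injection of $H(\Gamma_j^{\Gamma_j})$ into $A_j$.
\end{lemma}

We apply this lemma with one free factor for each node of a tree.

\begin{defn}\label{template_defn}
The template $\cD_*$ has domain $\{0,1,\bot\}$. Its relations are the
singletons, the set $\{0,1\}$, and the ternary relation
\[R = \{(\bot,\bot,w) : w \in \{0,1,\bot\}\} \cup
\{(u,v,w) : u,v \in \{0,1\}, \text{ and } u \neq v \text{ or } w \neq
\bot\}.\]
Let $F$ be the free group on generators $a_s$ for $s \in \seq$, and let $H =
H(F^F)$. For each $s$ fix a Borel function $\ell_s \from H \to \N$ that takes
every value on every forward $a_s$-orbit. Given a tree $T$ on $\N$, the
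instance $\cX_T$ has variables $H \times \seq$ and these constraints:
\begin{enumerate}
\item[(C1)] $R$ holds of $\big((x,s),\, (a_s \cdot x,s),\, (x,s \cat
\ell_s(x))\big)$, for all $x$ and $s$.
\item[(C2)] $(x,\emptyset)$ takes a value in $\{0,1\}$, for all $x$.
\item[(C3)] $(x,s)$ takes the value $\bot$, for all $x$ and all $s \notin T$.
\end{enumerate}
\end{defn}

So at the node $s$, each $a_s$-orbit is either labeled $\bot$ throughout or
is $2$-colored. The coloring may fail to be proper only where a child of $s$
is not labeled $\bot$. The device of making an orbit choose between a default
symbol and a proper $2$-coloring is due to Weilacher \cite{W}. He combined it
with Marks's games to separate the finite levels of the Baire hierarchy for
local problems on free groups. What we add is that the device can be built
from a relation of bounded width, and iterated along an arbitrary tree.

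\begin{lemma}\label{main_lemma}
Let $T$ be a tree on $\N$, and let $(T_p)_{p \in P}$ be a Borel family of
trees on $\N$ indexed by a standard Borel space $P$.
\begin{enumerate}
\item $\cX_T$ has a Borel solution if and only if $T$ has an infinite branch.
\item The disjoint union of the instances $\cX_{T_p}$ has a Borel solution if
and only if there is a Borel $t \from P \to \N^\N$ such that $t(p)$ is a
branch of $T_p$ for every $p$.
\end{enumerate}
All of these instances are acyclic, hyperfinite, and of bounded degree.
\end{lemma}

Part (1) takes one application of Lemma~\ref{game_lemma}, and it already
answers Thornton's question. Part (2) is a uniform version of part (1), and
for it we use Baire category on $H$ instead. Together with a theorem of Adams
and Kechris \cite{AK}, it determines the exact complexity.

\begin{thm}\label{main_thm}
The template $\cD_*$ has bounded width and is not effectivizable. The set
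$\CSP_B(\cD_*)$ is $\bSigma^1_2$-complete, and hardness is witnessed by
acyclic hyperfinite instances of bounded degree.
\end{thm}

Three elements is the least possible, since all two-element templates of
bounded width are effectivizable by \cite{Th}. We also obtain the following.

\begin{cor}\label{meas_cor}
There is an acyclic hyperfinite Borel instance of $\cD_*$ of bounded degree
that has no Borel solution, but has a solution that is universally measurable
and is Baire measurable for every compatible Polish topology.
\end{cor}

Since bounded width does not control complexity, it is natural to ask what it
does control. A \define{generic solution} of a Borel instance is a Borel
function $\Phi \from \Omega \times X \to D$, where $\Omega$ is a nonempty
Polish space, such that each constraint is satisfied by $\Phi(\omega,\cdot)$
for comeager many $\omega$. This is the uniform version of Baire measurable
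solvability: constructions such as that of Conley and Miller \cite{CM} first
produce such a family, and then select one $\omega$ by the Kuratowski--Ulam
theorem.

\begin{thm}\label{generic_thm}
The following are equivalent for a template $\cD$.
\begin{enumerate}
\item $\cD$ has bounded width.
\item Every Borel instance of $\cD$ with a generic solution has a Borel
solution.
\item Every hyperfinite Borel instance of $\cD$ of bounded degree with a
generic solution has a Borel solution.
\end{enumerate}
\end{thm}

Thus the templates without bounded width are exactly those for which the
determinacy method can rule out a Borel solution when a generic one exists.
The proof that (3) implies (1) rests on Lemma~\ref{game_lemma}. By
Corollary~\ref{meas_cor}, ``generic solution'' cannot be weakened to ``Baire
measurable solution for every topology.''

Our results do not complete the classification, and we leave the following
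open.

\begin{question}\label{q}
Is $\CSP_B(\cD)$ always either $\bPi^1_1$ or $\bSigma^1_2$-complete? Is it
$\bPi^1_1$ whenever $\cD$ has a majority polymorphism?
\end{question}

As a step towards this question, we give an exact criterion for Borel
solvability in bounded width. It is a Borel counterpart of Kozik's theorem
\cite{Ko} that cycle consistent finite instances are solvable. The
terminology is explained in Section~\ref{positive_section}.

\begin{prop}\label{criterion}
Suppose $\cD$ has bounded width. For a Borel instance $\cX$ of $\cD$, the
following are equivalent: \textup{(a)} $\cX$ has a Borel solution;
\textup{(b)} $\cX$ has a generic solution; \textup{(c)} $\cX$ has a Borel
cycle consistent system of domains.
\end{prop}

\subsection{Notation and conventions}

We refer to \cite{K} for descriptive set theory, to \cite{BKW} for constraint
satisfaction, and to \cite{Th} for the coding of Borel instances. The
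\define{incidence graph} of an instance joins each constraint to the
variables occurring in it. An instance is acyclic, hyperfinite, or of bounded
degree when its incidence graph is. A \define{polymorphism} of $\cD$ is an
operation $D^n \to D$ that preserves every relation of $\cD$ when applied
coordinatewise. A \define{subuniverse} is a nonempty subset of some $D^k$ that
is preserved by all polymorphisms. We regard subuniverses as algebras with
these operations.

\section{The main lemma for $\cX_T$}

We begin with the topology of $H(\Gamma^\Gamma)$. If the players of the game
in \cite{CJMST} may extend their finite injection anywhere in the group, then
the game becomes the Banach--Mazur game for this topology.

\begin{lemma}\label{category}
Let $\Gamma$ be a countably infinite group. Then $H(\Gamma^\Gamma)$ is a
nonempty Polish space on which $\Gamma$ acts by homeomorphisms. Suppose $a
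\in \Gamma$ has infinite order, $Y \subset H(\Gamma^\Gamma)$ is Borel and
$a$-invariant, and $c \from Y \to 2$ is Borel with $c(a \cdot y) \neq c(y)$
for all $y \in Y$. Then $Y$ is meager.
\end{lemma}

\begin{proof}
Being a bijection, having one orbit, and having trivial stabilizer are
$G_\delta$ conditions on $\Gamma^\Gamma$, and the action is clearly
continuous.

Call a finite partial injection of $\Gamma$ with no cycles a
\define{condition}. Its graph is a disjoint union of directed paths. Every
finite restriction of a point of $H(\Gamma^\Gamma)$ is a condition.
Conversely, every condition $u$ extends to a point of $H(\Gamma^\Gamma)$.
Indeed, we can extend $u$ to put a given element into its domain or its
range. We can put two given elements on one path, by mapping the end of one
path to the start of the other. Finally, given $\gamma \neq 1$, choose
distinct $\delta, \gamma\delta, \epsilon, \epsilon'$ outside $\dom(u) \cup
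\ran(u)$ with $\epsilon' \neq \gamma\epsilon$, and add the pairs
$(\delta,\epsilon)$ and $(\gamma\delta,\epsilon')$. Every total extension $x$
then has $\gamma \cdot x \neq x$. Meeting these countably many requirements
gives the desired point. So the sets $N_u = \{x \in H(\Gamma^\Gamma) : u
\subset x\}$, for conditions $u$, are nonempty and form a basis.

If $Y$ is nonmeager, then some color class $C$ of $c$ is comeager in some
$N_u$. Choose an odd $k$ so large that $\dom(u) \cup \ran(u)$ is disjoint
from its left translate by $a^k$. Then $u \cup (a^k \cdot u)$ is a condition,
so $N_u \cap a^k \cdot N_u$ is a nonempty open set. Both $C$ and $a^k \cdot C$
are comeager in it. But these two sets are disjoint, since $k$ is odd.
\end{proof}

Next we check that the functions $\ell_s$ in
Definition~\ref{template_defn} exist.

\begin{lemma}\label{labels}
If $a$ generates a free Borel action of $\Z$ on $X$, then there is a Borel
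$\ell \from X \to \N$ such that for all $x \in X$ and $i \in \N$ there is $k
\geq 0$ with $\ell(a^k \cdot x) = i$.
\end{lemma}

\begin{proof}
Let $X_0 = X$. Suppose $X_i$ meets each orbit in a set that is unbounded in
both directions. By \cite{KST}, the graph joining consecutive points of $X_i$
has a Borel maximal independent set $X_{i+1}$. Both $X_{i+1}$ and $X_i
\setminus X_{i+1}$ are unbounded in both directions on each orbit. Let $\ell
= i$ on $X_i \setminus X_{i+1}$, and let $\ell = 0$ on $\bigcap_i X_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main_lemma}]
We first check the structural claims. A variable $(x,s)$ occurs in at most
three constraints (C1): its own, that of $(a_s^{-1} \cdot x,s)$, and possibly
that of $(x,s')$, where $s'$ is the parent of $s$. So degrees are bounded.
Two variables in the same component have the same parameter $p$, and their
$H$-coordinates lie in the same $F$-orbit. Since $\seq$ is countable and the
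action on $H$ is hyperfinite, the instances are hyperfinite.

To see that they are acyclic, discard the unary constraints, which are leaves
of the incidence graph, and contract each constraint (C1) onto its first
variable. The resulting graph has a horizontal edge from $(x,s)$ to $(a_s
\cdot x,s)$ and a vertical edge from $(x,s)$ to $(x,s \cat \ell_s(x))$. The
horizontal edges correspond bijectively to the edges of the Schreier graph of
$F$ on $H$, which is a forest. A cycle projects to a closed walk in this
forest, and such a walk uses each edge an even number of times. So a cycle
has no horizontal edges. It therefore lies in a single copy $\{x\} \times
\seq$ of the tree $\seq$, which is impossible.

Next we build solutions from branches. Given $t \in \N^\N$, let $f_t(x,s) =
\bot$ if $s$ is not an initial segment of $t$. If $s = t \restriction n$, let
\[f_t(x,s) = \min\{k \geq 0 : \ell_s(a_s^k \cdot x) = t(n)\} \bmod 2.\]
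This is Borel as a function of $(t,x,s)$. If $t$ is a branch of $T$, then
(C2) and (C3) hold, and so does (C1) at nodes off the branch. Suppose $s = t
\restriction n$. If $\ell_s(x) = t(n)$, then all three variables of the
constraint (C1) at $(x,s)$ have values in $\{0,1\}$, so it holds. Otherwise
the minimum above drops by one when $x$ is replaced by $a_s \cdot x$, so the
first two values differ and (C1) holds again. This proves the ``if''
directions of (1) and (2).

For the converse of (1), suppose that $T$ is well-founded and that $f$ is a
Borel solution of $\cX_T$. The Kleene--Brouwer order well-orders $T$, and it
puts every node after its proper extensions. By (C2) and (C3), for each $x
\in H$ there is a Kleene--Brouwer least $s \in T$ with $f(x,s) \neq \bot$. Let
$A_s$ be the set of $x$ for which this node is $s$, so that $A_s = \emptyset$
for $s \notin T$. Apply Lemma~\ref{game_lemma} to the partition $(A_s)_{s \in
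\seq}$, with the factors $\langle a_s \rangle \cong \Z$. We obtain a node $s$
and a Borel map $g \from H(\Z^\Z) \to A_s$ with $g(1 \cdot y) = a_s \cdot
g(y)$, where $1$ denotes the generator of $\Z$.

For $x \in A_s$ we have $f(x,s) \in \{0,1\}$. We also have $f(x,s \cat i) =
\bot$ for every $i$, by the minimality of $s$ if $s \cat i \in T$, and by
(C3) otherwise. So (C1) gives $f(a_s \cdot x,s) = 1 - f(x,s)$. Hence $y
\mapsto f(g(y),s)$ is a Borel proper $2$-coloring of all of $H(\Z^\Z)$,
contradicting Lemma~\ref{category}.

For the converse of (2), let $f \from P \times H \times \seq \to \{0,1,\bot\}$
be a Borel solution. Put
\[L_{p,s} = \{x \in H : f(p,x,s) \neq \bot\},\]
and call $s$ \define{live for $p$} if $L_{p,s}$ is nonmeager. The set of
pairs $(p,s)$ with $s$ live for $p$ is Borel by \cite[Theorem 16.1]{K}. The
root is live by (C2), and live nodes belong to $T_p$ by (C3).

We claim that every live node $s$ has a live child. By (C1), the set
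$L_{p,s}$ is $a_s$-invariant. If no child of $s$ is live, then
\[Y = L_{p,s} \setminus \bigcup_{i \in \N} \bigcup_{k \in \Z} a_s^k \cdot
L_{p,s \cat i}\]
is Borel, $a_s$-invariant, and nonmeager. By (C1), the function
$f(p,\cdot,s)$ properly $2$-colors the $a_s$-orbits in $Y$. This contradicts
Lemma~\ref{category} and proves the claim. Now define $t(p)$ by starting at
the root and always passing to the least live child. Then $t$ is Borel and
$t(p)$ is a branch of $T_p$.
\end{proof}

\section{Corollaries}

\subsection{Effectivizability and complexity}

An operation $w$ of arity $n$ is a \define{weak near-unanimity operation} if
$w(u,\ldots,u) = u$ and
\[w(v,u,\ldots,u) = w(u,v,u,\ldots,u) = \cdots = w(u,\ldots,u,v)\]
for all $u$ and $v$. By theorems of Barto and Kozik \cite{BK} and of Mar\'oti
and McKenzie \cite{MM}, a template that has such a polymorphism in every
arity $n \geq 3$ has bounded width.

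For a tree $S$ on $\N \times \N$ and $p \in \N^\N$, let $S_p = \{s : (p
\restriction |s|, s) \in S\}$. We use the following result.

\begin{thm}[\cite{AK}]\label{FBU}
The set of trees $S$ on $\N \times \N$ for which there is a Borel $t \from
\N^\N \to \N^\N$ such that $t(p)$ is a branch of $S_p$ for every $p$ is
$\bSigma^1_2$-complete.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
For $n \geq 3$, define an $n$-ary operation $w_n$ on $\{0,1,\bot\}$ as
follows. Delete the arguments equal to $\bot$. If none remain, output $\bot$.
Otherwise output the more frequent of the remaining values, and in case of a
tie output the first of them. The value of $w_n$ on $n-1$ copies of $u$ and
one copy of $v$ is $u$ if $u \neq \bot$, and is $v$ otherwise. So $w_n$ is a
weak near-unanimity operation. It always outputs one of its arguments, so it
preserves all unary relations.

To see that $w_n$ preserves $R$, apply it to triples $(u_j,v_j,z_j) \in R$
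for $j < n$, and call the result $(u,v,z)$. We have $u_j = \bot$ exactly when
$v_j = \bot$. So either $u = v = \bot$, or else $u,v \in \{0,1\}$. In the
first case, or if $z \neq \bot$, we are done. In the remaining case every
$z_j$ is $\bot$, so $v_j = 1 - u_j$ whenever $u_j \neq \bot$. Therefore $v =
1 - u$. Hence $\cD_*$ has bounded width.

The set $H$ is $\Pi^0_2$ and the construction in Lemma~\ref{labels} is
effective. So for a recursive tree $T$, the instance $\cX_T$ is $\Delta^1_1$
uniformly in an index for $T$. Suppose $\cD_*$ were effectivizable. By
Lemma~\ref{main_lemma}(1), a recursive tree $T$ would be ill-founded exactly
when $\cX_T$ has a $\Delta^1_1$ solution. The second condition on the index
of $T$ is $\Pi^1_1$, since $\Pi^1_1$ is closed under existential
quantification over $\Delta^1_1$ codes. The first is $\Sigma^1_1$-complete,
which is a contradiction.

Finally, send a tree $S$ on $\N \times \N$ to the disjoint union of the
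instances $\cX_{S_p}$ for $p \in \N^\N$. Only the constraints (C3) depend on
$S$. They form the union of those members of a fixed countable family of
Borel sets that are indexed by nodes outside $S$. So a code for the instance
can be found continuously from $S$. By Lemma~\ref{main_lemma}(2), this map
reduces the set in Theorem~\ref{FBU} to $\CSP_B(\cD_*)$.
\end{proof}

\subsection{Measurable solutions}

\begin{proof}[Proof of Corollary~\ref{meas_cor}]
There is a closed subset of $\N^\N \times \N^\N$ that has all vertical
sections nonempty and has no Borel uniformization \cite[Section 18]{K}. Let
$S$ be its tree. By Lemma~\ref{main_lemma}(2), the disjoint union of the
$\cX_{S_p}$ has no Borel solution. The Jankov--von Neumann theorem
\cite[Theorem 18.1]{K} gives a $\sigma(\bSigma^1_1)$-measurable choice of
branches $t(p)$. Then $(p,x,s) \mapsto f_{t(p)}(x,s)$ is a
$\sigma(\bSigma^1_1)$-measurable solution, so it has the required regularity.
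\end{proof}

\subsection{Templates without bounded width}

We now prove that (3) implies (1) in Theorem~\ref{generic_thm}. The generic
solutions come from the next lemma, which uses a parameter to select sparse
sets in the manner of \cite{CM}.

\begin{lemma}\label{linear}
Let $M$ be a finite abelian group, $c \in M$, and $q \geq 3$. Consider a
Borel system of equations $y(x_1) + \cdots + y(x_q) = c$, each in $q$
distinct variables from a standard Borel space $X$. If its incidence graph is
acyclic and of bounded degree, then the system has a generic solution.
\end{lemma}

\begin{proof}
Let $d$ be the path metric of the graph joining variables that share an
equation. Let $r_0 = 0$ and $r_{n+1} = 4r_n + 2$. By \cite{KST} there are
Borel functions $\kappa_n \from X \to \N$ such that $\kappa_n(x) \neq
\kappa_n(x')$ whenever $0 < d(x,x') \leq 3r_n + 2$.

Given $\omega \in \N^\N$, we assign values to variables in stages, starting
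with no values assigned. Call an equation \define{tight} if exactly two of
its variables are unassigned. A \define{cluster} is a connected component of
the graph on the unassigned variables whose edges are the tight equations. We
maintain the following at the start of stage $n$.
\begin{enumerate}
\item[(i)] Every equation either has at least two unassigned variables, or
has none and is satisfied.
\item[(ii)] Every cluster has $d$-diameter at most $r_n$.
\end{enumerate}
These hold for $n = 0$ since $q \geq 3$.

At stage $n$, call an unassigned $x$ with $\kappa_n(x) = \omega(n)$ a
\define{seed}. Distinct seeds lie in distinct clusters, and no equation meets
the clusters of two seeds. Give each seed the value $0$. Its cluster is a
finite tree, so there is a unique way to assign the rest of the cluster that
satisfies its tight equations. Make these assignments.

Each tight equation is now either satisfied or untouched. By acyclicity, an
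equation that had at least three unassigned variables meets a cluster at most
once, so it keeps at least two. This gives (i). A newly tight equation meets
the cluster of a unique seed, and lies within distance $r_n + 1$ of that
seed. If an old cluster meets newly tight equations belonging to seeds $x$
and $x'$, then $d(x,x') \leq 3r_n + 2$, and so $x = x'$. Thus each new
cluster is either an old cluster or lies within distance $2r_n + 1$ of a
single seed. This gives (ii).

Let $\Phi(\omega,x)$ be the value assigned to $x$, or $0$ if no value is ever
assigned. Then $\Phi$ is Borel. The variable $x$ receives a value if
$\omega(n) = \kappa_n(x)$ for some $n$, and this holds for a dense open set
of $\omega$. So by (i), each equation is satisfied for comeager many
$\omega$.
\end{proof}

\begin{proof}[Proof that \textup{(3)} implies \textup{(1)} in
Theorem~\ref{generic_thm}]
Suppose $\cD$ does not have bounded width. By \cite{BK} and \cite{V}, some
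subuniverse of $D$ has a nontrivial quotient that is affine or has only
projections as operations. That is, there are a subuniverse $B \subset D$, a
finite abelian group $M \neq 0$, and a surjection $h \from B \to M$ with the
following property. For each $n$-ary polymorphism $w$, there are
endomorphisms $\rho_1,\ldots,\rho_n$ of $M$ that sum to the identity and
satisfy $h(w(b_1,\ldots,b_n)) = \sum_i \rho_i(h(b_i))$ on $B^n$.

Fix a nonzero $c \in M$ and let $q = 3|M|$. The relation
\[E = \{(b_1,\ldots,b_q) \in B^q : h(b_1) + \cdots + h(b_q) = c\}\]
is preserved by every polymorphism. So it is defined by an existentially
quantified conjunction $\varphi$ of equalities and relations of $\cD$ (see
\cite{BKW}). No two coordinates of $E$ are always equal, so we may remove the
equalities from $\varphi$ by identifying variables.

Let $\Gamma$ be the free product of groups $\Gamma_v \cong (\Z/q\Z) \times \Z$
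for $v \in M$, and let $C_v \leq \Gamma_v$ be the subgroup of order $q$.
Consider the system of equations with variables $H(\Gamma^\Gamma)$ which says
that, for every $v$, the values on each $C_v$-orbit sum to $c$. Its incidence
graph is acyclic, hyperfinite, and of bounded degree. So it has a generic
solution by Lemma~\ref{linear}.

It has no Borel solution $y$. Otherwise apply Lemma~\ref{game_lemma} to the
sets $A_v = y^{-1}(v)$. Since $H(\Gamma_v^{\Gamma_v})$ is nonempty by
Lemma~\ref{category}, some $A_v$ contains an entire $C_v$-orbit. The values
on this orbit sum to $qv = 0 \neq c$.

Now order the variables of each equation using a Borel linear order. Replace
the equation by a copy of the conjuncts of $\varphi$, with new variables for
the quantified ones. The result is a hyperfinite Borel instance $\cX$ of $\cD$
of bounded degree. A Borel solution of $\cX$, composed with $h$, would solve
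the equations, so there is none. On the other hand, compose a generic
solution of the equations with a right inverse of $h$. On each copy of
$\varphi$, give the new variables the lexicographically least satisfying
values if there are any, and fixed default values otherwise. This is a
generic solution of $\cX$, so (3) fails.
\end{proof}

\section{Borel solutions for templates of bounded width}
\label{positive_section}

Fix a Borel instance $\cX$ of a template $\cD$. A \define{system of domains}
is a Borel map assigning a subuniverse $A_x \subset D$ to each variable $x$.
For a constraint $e = (x_1,\ldots,x_k) \in R^\cX$, let $R_e = R \cap (A_{x_1}
\times \cdots \times A_{x_k})$. The system is \define{arc consistent} if
$R_e$ always projects onto each $A_{x_i}$.

A triple $(e,i,j)$ is a \define{step} from $x_i$ to $x_j$, and its relation
is the projection of $R_e$ to the coordinates $(i,j)$. A \define{path} from
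$x$ to $y$ is a finite sequence of consecutive steps. Its relation is the
composition of the relations of its steps, or equality on $A_x$ if it is
empty. We use the same letter for a path and its relation. In an arc
consistent system, the relation $Q$ of a path from $x$ to $y$ is a
subuniverse of $A_x \times A_y$ that projects onto both factors. For $B
\subset A_x$, we write $B + Q$ for the image of $B$ under $Q$.

\begin{defn}
A system of domains is \define{Borel cycle consistent} if it is arc
consistent and there is a countable Borel partition of the variables with the
following property. If $x$ and $y$ lie in the same piece, then $A_x = A_y$,
and $(a,a) \in Q$ for every $a \in A_x$ and every path $Q$ from $x$ to $y$.
\end{defn}

The algebra we need is contained in the following theorem. We use the
formulation in Brady's notes \cite{B}, where $\prec$ is called a stability
concept. It rests on work of Barto and Kozik \cite{BK}, Kozik \cite{Ko}, and
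Zhuk \cite{Z}.

\begin{thm}[\cite{B}]\label{stability}
Suppose $\cD$ has bounded width. Then there is a relation $B \prec A$ between
subuniverses $B \subset A$, read ``$B$ is stable in $A$,'' with these
properties.
\begin{enumerate}
\item[(S1)] $A \prec A$, and $C \prec B \prec A$ implies $C \prec A$.
\item[(S2)] If $B, C \prec A$ and $B \cap C \neq \emptyset$, then $B \cap C
\prec A$.
\item[(S3)] Images and preimages of stable subuniverses under surjective
homomorphisms are stable.
\item[(S4)] Three pairwise intersecting stable subuniverses of $A$ have a
common element.
\item[(S5)] Every $A$ has an element $a$ with $\{a\} \prec A$.
\end{enumerate}
\end{thm}

Here (S5) is obtained by iterating the fact that, in bounded width, every
subuniverse with more than one element has a proper stable subuniverse. By
(S2), (S4), and induction, any finite family of pairwise intersecting stable
subuniverses of $A$ has a nonempty stable intersection. We refer to this as
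the Helly property. The proof below meets countably many Borel pieces one at
a time, as is done for $2$-coloring and $2$-SAT in \cite{CMSV} and \cite{Th}.

\begin{proof}[Proof of Proposition~\ref{criterion}]
To see that (a) implies (b), let $\Omega$ be a single point.

Suppose (b) holds, and let $\Phi \from \Omega \times X \to D$ be a generic
solution. Let $S_x$ be the set of $a \in D$ such that $\{\omega :
\Phi(\omega,x) = a\}$ is nonmeager, and let $A_x$ be the subuniverse
generated by $S_x$. Fix a countable basis of nonempty open sets for $\Omega$.
For $a \in S_x$, let $V_{x,a}$ be the first basic open set in which $\{\omega
: \Phi(\omega,x) = a\}$ is comeager. These data are Borel in $x$ by
\cite[Theorem 16.1]{K}. Partition $X$ according to the value of $\big(S_x,
(V_{x,a})_{a \in S_x}\big)$. This partition is countable and Borel.

Given finitely many constraints, there is a comeager set of $\omega$ for
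which $\Phi(\omega,\cdot)$ satisfies all of them and sends each of their
variables $z$ into $S_z$. Applying this to one constraint $e$ shows that the
$i$th projection of $R_e$ contains $S_{x_i}$. That projection is a
subuniverse, so it equals $A_{x_i}$. Next let $Q$ be a path between points
$x$ and $y$ of the same piece, and let $a \in S_x$. Apply the same remark to
the constraints of $Q$, choosing $\omega \in V_{x,a} = V_{y,a}$ with
$\Phi(\omega,x) = \Phi(\omega,y) = a$. This shows that $(a,a) \in Q$. Since
$\{a : (a,a) \in Q\}$ is a subuniverse, it contains $A_x$. This proves (c).

Now suppose (c) holds. A \define{literal} is a pair $(x,B)$ with $B \prec
A_x$. Literals $(x,B)$ and $(y,C)$ \define{conflict} if some path $Q$ from
$x$ to $y$ has $Q \cap (B \times C) = \emptyset$. This relation is analytic,
and it is symmetric because paths can be reversed. A set of literals is
\define{consistent} if no two of its members conflict and no member conflicts
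with itself.

If $(x,B)$ is a literal and $Q$ is a path from $x$ to $y$, then $(y,B + Q)$
is a literal, by (S3) applied to the two projections of $Q$. Call it a
\define{consequence} of $(x,B)$. Call a set of literals \define{closed} if it
contains all consequences of its members. The set of consequences of a
consistent set is consistent. For if a path $W$ witnesses a conflict between
$(y,B + Q)$ and $(y',B' + Q')$, then following $Q$, then $W$, and then the
reverse of $Q'$ witnesses a conflict between the original literals.

We claim that every consistent Borel set of literals is contained in a closed
consistent Borel set. First let $I$ be any consistent analytic set. By the
Lusin separation theorem, there is a Borel $J_1 \supseteq I$ none of whose
members conflicts with a member of $I$. By separation again, there is a Borel
$J_2 \supseteq I$ none of whose members conflicts with a member of $J_1$. Then
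$J_1 \cap J_2$ is a consistent Borel set containing $I$. Now start with a
consistent Borel set. Alternately pass to the set of its consequences, which
is analytic and consistent, and to a consistent Borel superset. The union of
the resulting increasing sequence proves the claim.

For each subuniverse $B \subset D$, use (S5) to choose $a_B$ with $\{a_B\}
\prec B$. List the pairs consisting of a piece of the partition in (c) and a
subuniverse of $D$ as $(U_n,B_n)_{n \in \N}$, so that each pair occurs
infinitely often. We build closed consistent Borel sets $I_0 \subset I_1
\subset \cdots$, starting with $I_0 = \{(x,A_x) : x \in X\}$. Given $I_n$, let
\[K_n(x) = \bigcap \{B : (x,B) \in I_n\}.\]
The sets in this intersection meet pairwise, as one sees from the empty path.
So $K_n(x)$ is nonempty and stable in $A_x$ by the Helly property. Put $a =
a_{B_n}$ and
\[I_n' = I_n \cup \{(x,\{a\}) : x \in U_n \text{ and } K_n(x) = B_n\}.\]
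This set is Borel, and the added pairs are literals by (S1).

We check that $I_n'$ is consistent. Two added literals, equal or not, do not
conflict, because $(a,a)$ belongs to every path between their variables.
Suppose $(x,\{a\})$ is added, $(y,C) \in I_n$, and $Q$ is a path from $y$ to
$x$. Since $I_n$ is closed, it contains $(x,C + Q)$. Hence $a \in K_n(x)
\subset C + Q$, so $Q$ does not witness a conflict. Let $I_{n+1}$ be a closed
consistent Borel set containing $I_n'$.

Fix a variable $x$. The sets $K_n(x)$ decrease, so they are eventually equal
to some $B$. There are arbitrarily large $n$ with $x \in U_n$ and $B_n = B$.
So $I = \bigcup_n I_n$ contains a literal of the form $(x,\{f(x)\})$. The
value $f(x)$ is unique because $I$ is consistent, and $f \from X \to D$ is
Borel.

Finally, let $e = (x_1,\ldots,x_k) \in R^\cX$. By (S3) and arc consistency,
each of the sets
\[\{(b_1,\ldots,b_k) \in R_e : b_i = f(x_i)\}, \qquad 1 \leq i \leq k,\]
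is stable in $R_e$. The $i$th and $j$th of these sets meet, since otherwise
the step $(e,i,j)$ would witness a conflict in $I$. By the Helly property
they have a common element, and so $(f(x_1),\ldots,f(x_k)) \in R$. Thus $f$
is a Borel solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic_thm}]
Proposition~\ref{criterion} shows that (1) implies (2). Clearly (2) implies
(3), and we proved in Section 3 that (3) implies (1).
\end{proof}

\begin{thebibliography}{CJMST}

\bibitem[AK]{AK} S. Adams and A. S. Kechris, \emph{Linear algebraic groups
and countable Borel equivalence relations}, J. Amer. Math. Soc. \textbf{13}
(2000), 909--943.

\bibitem[BK]{BK} L. Barto and M. Kozik, \emph{Constraint satisfaction
problems solvable by local consistency methods}, J. ACM \textbf{61} (2014).

\bibitem[BKW]{BKW} L. Barto, A. Krokhin, and R. Willard, \emph{Polymorphisms,
and how to use them}, in The Constraint Satisfaction Problem: Complexity and
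Approximability, Dagstuhl Follow-Ups \textbf{7} (2017), 1--44.

\bibitem[B]{B} Z. Brady, \emph{Notes on CSPs and polymorphisms},
arXiv:2210.07383.

\bibitem[CMSV]{CMSV} R. Carroy, B. D. Miller, D. Schrittesser, and Z.
Vidny\'anszky, \emph{Minimal definable graphs of definable chromatic number
at least three}, Forum Math. Sigma \textbf{9} (2021).

\bibitem[CJMST]{CJMST} C. T. Conley, S. Jackson, A. S. Marks, B. Seward, and
R. D. Tucker-Drob, \emph{Hyperfiniteness and Borel combinatorics}, J. Eur.
Math. Soc. \textbf{22} (2020), 877--892. Our numbering follows the 2016
version of arXiv:1611.02204.

\bibitem[CM]{CM} C. T. Conley and B. D. Miller, \emph{A bound on measurable
chromatic numbers of locally finite Borel graphs}, Math. Res. Lett.
\textbf{23} (2016), 1633--1644.

\bibitem[GV]{GV} J. Greb\'ik and Z. Vidny\'anszky, \emph{Complexity of linear
equations and infinite gadgets}, preprint, 2025.

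\bibitem[K]{K} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem[KST]{KST} A. S. Kechris, S. Solecki, and S. Todor\v{c}evi\'c,
\emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[Ko]{Ko} M. Kozik, \emph{Solving CSPs using weak local consistency},
SIAM J. Comput. \textbf{50} (2021), 1263--1286.

\bibitem[M]{M} A. S. Marks, \emph{A determinacy approach to Borel
combinatorics}, J. Amer. Math. Soc. \textbf{29} (2016), 579--600.

\bibitem[MM]{MM} M. Mar\'oti and R. McKenzie, \emph{Existence theorems for
weakly symmetric operations}, Algebra Universalis \textbf{59} (2008),
463--489.

\bibitem[Th]{Th} R. Thornton, \emph{An algebraic approach to Borel CSPs},
preprint, 2022.

\bibitem[TV]{TV} S. Todor\v{c}evi\'c and Z. Vidny\'anszky, \emph{A complexity
problem for Borel graphs}, Invent. Math. \textbf{226} (2021), 225--249.

\bibitem[V]{V} M. Valeriote, \emph{A subalgebra intersection property for
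congruence distributive varieties}, Canad. J. Math. \textbf{61} (2009),
451--464.

\bibitem[W]{W} F. Weilacher, \emph{LCLs in the Borel hierarchy},
arXiv:2601.19046.

\bibitem[Z]{Z} D. Zhuk, \emph{Strong subalgebras and the constraint
satisfaction problem}, J. Mult.-Valued Logic Soft Comput. \textbf{36} (2021),
455--504.

\end{thebibliography}

\end{document}
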